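\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\begin{document}

\title{Analytic study of the many-urn model for separation of sand on a network}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the urn model for separation of sand with any number $L\ge3$ of urns, connected by an irreducible doubly stochastic hopping matrix. Detailed balance is not assumed. We prove that the phase diagram consists of the same three lines for every $L$, as Coppex, Droz, and Lipowski expected. We also show that a metastable cluster either evaporates or passes directly to another urn, and that for $L\ge5$ the change between these routes defines a further line. Near the limit of stability of a cluster of $N$ particles we obtain the limiting distribution of its lifetime and the exact amplitude of the $N^{1/3}$ law. The network enters only through the mean time a random walker needs to reach the urn of the cluster. At the limit of stability of the symmetric state, where $L-1$ modes are soft, we prove that the lifetime also grows as $N^{1/3}$ and identify its limiting distribution.
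\end{abstract}

\maketitle

\section{INTRODUCTION}

Dissipative collisions allow shaken granular matter to order spontaneously. Sand in two connected compartments gathers in one of them when the shaking is mild \cite{Schlichting96}, an effect that Eggers traced to a flux that decreases at high density \cite{Eggers99}. With more compartments there is hysteresis, and a cluster may survive for a long time before it suddenly collapses \cite{Meer01,Meer02}.

Lipowski and Droz described the fluctuations of such systems by an urn model \cite{Lipowski02}. Shim, Park, and Lee solved it for two urns \cite{Shim03}. They found that the characteristic time grows with the number $N$ of particles as $N^{1/2}$ on the critical line, as $N^{2/3}$ at the tricritical point, and as $N^{1/3}$ at the limit of stability of a cluster. They asked for an extension to many urns, and for the reason why one free energy governs both the stationary distribution and the shortest characteristic time.

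Coppex, Droz, and Lipowski simulated rings of $L$ urns \cite{Coppex02}. They measured the exponent $0.32(3)$ for the lifetime of a cluster, and they expected the phase diagram for $L>3$ to resemble that for $L=3$. Shim \textit{et al.} obtained the exponent $1/3$ for three urns by a scaling argument \cite{Shim04}. T\"or\"ok treated general $L$ as a zero-range process \cite{Torok04}. He argued that only the symmetric and the single-cluster states can be stable and that the transition is discontinuous, and he located the phase boundaries, two of them approximately.

In this paper we treat every $L\ge3$ on a general network. We prove the form of the phase diagram and find the saddles through which a cluster decays. We then derive limit laws for the lifetimes at both limits of stability. For the cluster this supplies the amplitude, the distribution, the scaling window, and the dependence on the network. To our knowledge the lifetime of the symmetric state has not been determined before, even for three urns.

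Some of these results have relatives in other models. Lee found a similar change of the lowest saddle in the Curie--Weiss--Potts model with five or more states \cite{Lee21}. The exponent $1/3$ is known at the spinodals of mean-field spin models \cite{Mori10,Cuff12}. For one-dimensional diffusions near a saddle-node bifurcation, the limit law and its mean are given in Refs.~\cite{Giacomin13,Hathcock21}.

Section \ref{sec:II} defines the model, and Sec.~\ref{sec:III} derives its phase diagram. In Sec.~\ref{sec:IV} we state the results on the characteristic times. They are proved for the cluster in Sec.~\ref{sec:V} and for the symmetric state in Sec.~\ref{sec:VI}. We conclude in Sec.~\ref{sec:VII}.

\section{MODEL AND ITS MASTER EQUATION}\label{sec:II}

Let $n_i$ be the fraction of the $N$ particles in urn $i$, and let $T(n)=T_0+\Delta(1-n)$ with $T_0,\Delta>0$. An update selects a particle at random. If it lies in urn $i$, it is released with probability $e^{-1/T(n_i)}$ and is then put in urn $j$ with probability $P_{ij}$. The matrix $P$ is irreducible and doubly stochastic. This covers rings with or without a bias, open rows with reflecting ends, and all connected regular graphs. We write $\Lambda=I-P$. Then $\mathbf f\cdot\Lambda\mathbf f=\frac12\sum_{ij}P_{ij}(f_i-f_j)^2$, which vanishes only for constant $\mathbf f$.

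We let updates occur at the times of a Poisson process of rate $N$. Compared with $N$ regular updates per unit time, this changes neither the mean first-passage times nor the limit laws below. The master equation is $d\langle f\rangle/dt=\langle{\cal L}f\rangle$, with
\begin{equation}
{\cal L}f=N\sum_{ij}P_{ij}F(n_i)\Bigl[f\Bigl(\bn+\frac{\be_j-\be_i}{N}\Bigr)-f(\bn)\Bigr].
\end{equation}
Here $F(n)=ne^{-1/T(n)}$ is the flux and $\be_i$ are the unit vectors. Throughout, $L$ and $P$ are fixed as $N\to\infty$, and $c,C$ denote positive constants independent of $N$.

The drift of the process defines the mean-field flow
\begin{equation}\label{eq:flow}
\dot n_j=\sum_iP_{ij}F(n_i)-F(n_j).
\end{equation}
The jumps have size $O(1/N)$ and total rate $O(N)$. The exponential martingale inequality and Gronwall's lemma therefore give the following \textit{tracking estimate}. From any initial state and over any bounded time interval, the process stays within $\nu=N^{-2/5}$ of the flow, except with probability $O(e^{-cN^{1/5}})$. A change of $T_0$ by $O(N^{-2/3})$ does not affect this statement.

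As for any zero-range process with doubly stochastic hopping, the stationary distribution factorizes \cite{Evans05,Torok04}:
\begin{equation}\label{eq:stat}
p(\bn)\propto\prod_i\prod_{k=1}^{Nn_i}\frac1{F(k/N)}=e^{-N\Phi(\bn)+O(\ln N)}.
\end{equation}
The error is uniform in $\bn$, and the free energy is
\begin{equation}
\Phi(\bn)=\sum_i\varphi(n_i),\quad \varphi(n)=\int_0^n\mu,\quad \mu=\ln F.
\end{equation}
For two urns, $-\Phi$ is the function $G$ of Ref.~\cite{Shim03} up to a constant. Along the flow, with $F_i=F(n_i)$,
\begin{equation}
\dot\Phi=\sum_{ij}P_{ij}F_i\ln\frac{F_j}{F_i}\le\sum_{ij}P_{ij}(F_j-F_i)=0,
\end{equation}
with equality only if all $F_i$ coincide. The fixed points are thus the critical points of $\Phi$, and every trajectory approaches the set of them. We call a fixed point stable if it is a local minimum of $\Phi$. There are no minima on the boundary, because $\mu(0^+)=-\infty$.

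\section{THE PHASE DIAGRAM}\label{sec:III}

Put $a=1+T_0/\Delta$ and regard $\mu$ as a function on $(0,a)$. It tends to $-\infty$ at both ends, and
\begin{equation}
K(n)\equiv-\mu''(n)=\frac1{n^2}+\frac{2\Delta^2}{T(n)^3}>0 .
\end{equation}
Let its maximum be $m_*=\mu(n_*)$. For $m<m_*$ the equation $\mu(n)=m$ has two roots $Y(m)<n_*<X(m)$. Apart from the symmetric point $\bo=(1/L,\dots,1/L)$, a fixed point has $k$ dense urns with $n_i=X$ and $L-k$ dilute urns with $n_i=Y$, where
\begin{equation}
M_k(m)\equiv kX+(L-k)Y=1 .
\end{equation}
The function $M_k$ goes from $ka>1$ at $m=-\infty$ to $Ln_*$ at $m_*$, and
\begin{equation}\label{eq:Mprime}
M_k'=\frac{L-k-k\rho}{\mu'(Y)},\qquad \rho=\frac{\mu'(Y)}{|\mu'(X)|}.
\end{equation}
The counting of fixed points rests on two properties of $\rho$.

(A) For every $q\ge3/2$ the equation $\rho(m)=q$ has exactly one solution, and $K(Y)>q^2K(X)$ there.

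(B) We have $\rho>1/2$ if $X\le a/2$, and $\rho>1$ if $X+Y\le a/2$.

To prove them we measure densities in units of $a$. Up to a constant, $\mu(x)=\ln x-\beta/(1-x)$ with $\beta=1/(\Delta a)$.

For (A), define $y\le x$ as functions of $s\ge0$ by $\mu'(y)=s=-q\mu'(x)$. The solutions of $\rho=q$ correspond to the positive zeros of $E(s)=\mu(x)-\mu(y)$. We have $E(0)=0$. Also $E\to-\infty$, since $\mu(y)\sim-\ln s$ and $\mu(x)\sim-\sqrt{\beta s/q}$. The derivative $E'$ has the sign opposite to that of $J=K(y)-q^2K(x)$, and $J(0)<0$. It suffices to show that $J'>0$ at every zero of $J$. Then $E$ first rises and afterwards falls, and it crosses zero once, at a point where $J>0$.

Set $A_1=1/y$, $A_2=q/x$, $B_1=1/(1-y)$, and $B_2=q/(1-x)$. The conditions $\mu'(y)=-q\mu'(x)$ and $J=0$ read
\begin{align}
S\equiv A_1+A_2&=\beta(B_1^2+B_2^2/q),\nonumber\\
A_1^2-A_2^2&=2\beta(B_2^3/q-B_1^3).
\end{align}
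Consider a random variable that equals $-B_1$ with probability $\beta B_1^2/S$ and $B_2$ with probability $\beta B_2^2/(qS)$. Let $\bar B$ be its mean and $\Sigma^2$ its variance. Then $A_1-A_2=2\bar B$, and at a zero of $J$
\begin{align}
\tfrac12K(y)J'&=A_1^3+A_2^3-3\beta(B_1^4+B_2^4/q)\nonumber\\
&=\tfrac14S\,(S^2-12\Sigma^2).\label{eq:Jprime}
\end{align}
With $\omega=(1-y)/(1-x)\ge1$, the two probabilities are in the ratio $1:q\omega^2$, and $B_2=q\omega B_1$. Hence
\begin{equation}
\frac{\Sigma}{B_1}=\sqrt q\Bigl(1+\frac{\omega-1}{1+q\omega^2}\Bigr)\le\frac76\sqrt q ,
\end{equation}
and $\bar B\ge B_2-B_1\ge(q-1)/(1-x)$. Since $2(q-1)\ge2q/3$, the last bound gives
\begin{equation}
\frac1y\ge\frac qx+\frac{2(q-1)}{1-x}\ge q\bigl(1+\sqrt{2/3}\bigr)^2>\frac{13}4q .
\end{equation}
Therefore, for $q\ge3/2$,
\begin{equation}
\frac S{B_1}>(1-y)\Bigl(\frac1y+q\Bigr)>\frac{17}4q-\frac43>\frac73\sqrt{3q}.
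\end{equation}
Thus $S>\sqrt{12}\,\Sigma$, and Eq.~(\ref{eq:Jprime}) is positive.

For (B), put $t=X/Y$ and $\omega=(1-Y)/(1-X)$, and eliminate $\beta$ by $\mu(X)=\mu(Y)$. The inequality $\rho>q$ becomes
\begin{equation}
t+q>\frac{t\ln t}{t-1}\Bigl(\frac1\omega+q\omega\Bigr),
\end{equation}
where the first factor on the right is less than $\sqrt t$. If $X\le1/2$, then $\omega\le2$ and $1/\omega+\omega/2\le3/2$. The case $q=1/2$ follows from $t+\frac12>\frac32\sqrt t$. If $X+Y\le1/2$, then $\omega\le(\frac12+X)/(\frac12+Y)\le\sqrt t$, which gives the case $q=1$.

We now classify the fixed points. The Hessian of $\Phi$ is ${\rm diag}\,\mu'(n_i)$, restricted to the plane $\sum_iy_i=0$. With respect to this form the plane is orthogonal to the vector with components $1/\mu'(n_i)$, whose square is $M_k'$. So there are $k-1$ negative directions if $M_k'<0$, and $k$ if $M_k'>0$. A point with $k\ge2$ is never stable, because moving mass between two dense urns lowers $\Phi$. The point $\bo$ is stable when $Ln_*>1$, that is, when
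\begin{equation}
T_0>T_u\equiv\sqrt{\Delta/L}-\Delta(1-1/L).
\end{equation}
At $T_0=T_u$ the cubic term of $\Phi$ makes it unstable.

We have $\rho\to1$ at $m_*$ and $(\ln\rho)'=[\rho^2K(X)-K(Y)]/\mu'(Y)^2$. Property (A) with $q=L-1$ then shows that $M_1$ decreases to a single minimum and increases afterwards. If $\min M_1<1$, the decreasing branch gives $L$ stable clusters $\bc_i$, where $i$ labels the dense urn. The increasing branch gives $L$ saddles $\bb_i$ if in addition $T_0>T_u$. If $\min M_1=1$, then $\bb_i$ and $\bc_i$ merge, and there are no other fixed points except $\bo$, because $M_k>M_1$ for $k\ge2$. If $\min M_1>1$, only $\bo$ remains.

On the line $n_1=x$, $n_2=\dots=n_L=y$, the slope of $\Phi$ is
\begin{equation}\label{eq:slope}
\mu(x)-\mu(y)=\ln\frac xy-\frac{\Delta(x-y)}{T(x)T(y)} .
\end{equation}
Stable clusters exist exactly when this is negative for some $x>y$. For $x>y$ it increases strictly with $T_0$. It takes negative values for small $T_0$ and is positive for $T_0^2>\Delta$. So stable clusters exist in an interval $0<T_0<T_s$, and $\min M_1=1$ at $T_s$. Moreover $T_s>T_u$, since $\min M_1<Ln_*$.

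By the same monotonicity, $\Phi(\bc)-\Phi(\bo)$ increases strictly with $T_0$. It is positive at $T_s$ and negative at $T_u$ if $T_u>0$. It tends to $-\infty$ as $T_0\to0$, because $\varphi(1)$ does. It therefore vanishes at a unique $T_c$, and
\begin{equation}\label{eq:lines}
\max(T_u,0)<T_c<T_s
\end{equation}
for every $L\ge3$ and $\Delta>0$. These three lines bound the four regions of Ref.~\cite{Shim03}. Only $\bo$ is stable above $T_s$, and only the clusters are stable below $T_u$. Both are stable in between, and the peaks of $p$ jump from $\bo$ to the $\bc_i$ at $T_c$. There is no continuous transition.

Next we look for the lowest unstable fixed points when $T_0<T_s$. For $L\ge5$, property (A) with $q=(L-2)/2$ shows that $M_2$ also has a single minimum. For $L=3,4$, property (B) gives $M_2'<0$ wherever $M_2\le1$. In both cases the set where $M_2<1$ is an interval. When it is not empty, its left end $m_d$ gives saddles $\bd_{ij}$ with dense urns $i,j$ and one negative direction. For $L=3,4$ this happens exactly when $T_0<T_u$. For $L\ge5$ it happens in an interval of $T_0$ that starts at zero and ends below $T_s$, by the argument of Eq.~(\ref{eq:slope}) applied to the line $n_1=n_2$, $n_3=\dots=n_L$.

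A fixed point with $k$ dense urns has free energy $\Omega_k(m)$, where
\begin{align}
\Omega_k&=k[\varphi(X)-mX]+(L-k)[\varphi(Y)-mY]+m\nonumber\\
&=\Omega_*+\int_m^{m_*}(M_k-1)\,dm' .\label{eq:Omega}
\end{align}
The constant $\Omega_*$ does not depend on $k$, so $\Omega_k$ increases with $k$. Consider a fixed point with $k\ge2$ other than the $\bd_{ij}$, counting an unstable $\bo$ as $k=L$. If $\bd$ exists, then $M_2<1$ on $(m_d,m)$, and $\Omega_k(m)\ge\Omega_2(m)>\Omega_2(m_d)=\Phi(\bd)$. If it does not exist, there are two possibilities. The point may be $\bo$, with $T_0=T_u$ and $L\le4$. Otherwise it has $k=2$ and lies at the minimum of $M_2$. Then $\bb$ exists at a level $m_b>m$, and $\Omega_2(m)>\Omega_2(m_b)>\Phi(\bb)$. Apart from the first possibility, the lowest unstable fixed points are thus the $\bb_i$ or the $\bd_{ij}$. We denote their free energy by $h$.

When both exist, $M_1(m_d)<1$ implies $m_d<m_b$. All coordinates of $\bb$ then lie strictly between the two values taken by the coordinates of $\bd$. The function $\partial\varphi/\partial T_0=[1/T(n)-1/T(0)]/\Delta$ is strictly convex in $n$. Comparing it with its chord gives
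\begin{equation}
\frac{d}{dT_0}\bigl[\Phi(\bb)-\Phi(\bd)\bigr]<0 .
\end{equation}
Hence there is a unique $T_h\in[0,T_s)$ such that
\begin{equation}\label{eq:h}
h=\begin{cases}\Phi(\bb),&T_h<T_0<T_s,\\ \Phi(\bd),&0<T_0<T_h,\end{cases}
\end{equation}
and in each range the other saddle is strictly higher or absent. For $L=3,4$ we have $T_h=\max(T_u,0)$. For $L\ge5$ and $T_u>0$ we have $T_h>T_u$, because $\bb\to\bo$ as $T_0\downarrow T_u$, while $\Phi(\bd)<\Phi(\bo)$ there.

The two sides of $\bb_1$ descend to $\bc_1$ and $\bo$ along the line of Eq.~(\ref{eq:slope}). The two sides of $\bd_{1j}$ descend to $\bc_1$ and $\bc_j$. To see this, move mass from urn $j$ to urn 1. The free energy decreases until $n_j=Y$, since $\mu(n_1)<m_d<\mu(n_j)$. The point reached lies on the line of Eq.~(\ref{eq:slope}), where the slope is negative, and from there $\Phi$ decreases to $\bc_1$.

\section{CHARACTERISTIC TIMES}\label{sec:IV}

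We first answer the question of Ref.~\cite{Shim03} about the shortest characteristic time. By Kac's lemma \cite{Kac47}, the mean number of updates needed to return to $\bn$ is $1/p(\bn)$. Let $\tau(\bn'\to\bn)$ be the mean number of updates needed to go from $\bn'$ to $\bn$. Conditioning on the first update gives
\begin{equation}
1+\sum_{ij}P_{ij}F(n_i)\,\tau\Bigl(\bn+\frac{\be_j-\be_i}N\to\bn\Bigr)=\frac1{p(\bn)} .
\end{equation}
For two urns and the symmetric configuration this is $1+2F(\frac12)\tau(\frac N2+1)=1/p(\frac N2)$. The two quantities share a free energy because one determines the other exactly.

Now fix a sufficiently small $r>0$. The \textit{lifetime of a cluster}, $\tau$, is the first time at which $n_1\le1/L+r$, when all particles start in urn 1. The \textit{lifetime of the symmetric state}, $\tau_o$, is the first time at which $|\bn-\bo|\ge r$, starting from the state nearest to $\bo$. The following three results do not depend on $r$.

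(i) \textit{Metastable cluster.} For $T_0<T_s$ and $T_0\ne T_h$,
\begin{equation}\label{eq:arrhenius}
\lim_{N\to\infty}N^{-1}\ln\langle\tau\rangle=h-\Phi(\bc).
\end{equation}
With probability tending to one, the next stable fixed point approached after $\bc_1$ is $\bo$ if $T_0>T_h$, and another cluster if $T_0<T_h$.

(ii) \textit{Limit of stability of a cluster.} Let $T_0=T_s+\theta N^{-2/3}$ with fixed real $\theta$. Let $X$ and $Y$ be the densities of the cluster at $T_s$, and define there
\begin{gather}
u=F(X),\qquad \alpha=T(X)^{-2}-T(Y)^{-2},\nonumber\\
\gamma=\tfrac12\bigl[K(Y)/(L-1)^2-K(X)\bigr].
\end{gather}
The constant $\gamma$ is positive by (A). Let $t_j$ be the mean number of steps that a random walk with matrix $P$ needs to go from urn $j$ to urn 1, with $t_1=0$. Set
\begin{equation}\label{eq:R}
{\cal R}=\frac1{(L-1)^2}\sum_jt_j,\qquad t_N=\frac{{\cal R}N^{1/3}}{u\gamma^{2/3}},
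\end{equation}
and $\sigma=\alpha\theta\gamma^{-1/3}$. Then $\tau/t_N$ converges, in distribution and with all moments, to the time $\zeta_\sigma$ in which the diffusion
\begin{equation}\label{eq:riccati}
dz=-(z^2+\sigma)\,ds+\sqrt2\,dW
\end{equation}
passes from $+\infty$ to $-\infty$. In particular,
\begin{equation}\label{eq:airy}
\langle\tau\rangle/t_N\to\pi^2\bigl[{\rm Ai}^2(-\sigma)+{\rm Bi}^2(-\sigma)\bigr].
\end{equation}

(iii) \textit{Limit of stability of the symmetric state.} Let $T_0=T_u>0$, and assume that $P_{ii}=0$ for all $i$. Put $\gamma_o=K(1/L)/2$ and $t_N^o=N^{1/3}/[F(1/L)\gamma_o^{2/3}]$. Then $\tau_o/t_N^o$ converges, in distribution and in mean, to the explosion time $\zeta$ of
\begin{equation}\label{eq:multi}
dz_j=\Bigl(z_j^2-\sum_iP_{ij}z_i^2\Bigr)ds+dW_j,\qquad \bz(0)=0 .
\end{equation}
Here $\mathbf W$ is a Brownian motion with covariance $\Lambda+\Lambda^T$ per unit time. The time $\zeta$ is positive and has an exponential tail, so $\langle\tau_o\rangle$ is asymptotically proportional to $N^{1/3}$.

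In (ii) the network appears only through ${\cal R}$. It equals $1$ on the complete graph, $L(L+1)/[6(L-1)]$ on the symmetric ring, and $L/[2(L-1)]$ on the one-way ring. In an open row of odd length with reflecting ends, a cluster in an end urn lives longer than one in the middle by the factor $2(2L-1)/(L+1)$. For large $\sigma$ the right side of Eq.~(\ref{eq:airy}) behaves as $\pi/\sqrt\sigma$, which matches the divergence $(T_0-T_s)^{-1/2}$ of Refs.~\cite{Meer02,Shim04}.

\section{ANALYSIS OF THE LIFETIME OF A CLUSTER}\label{sec:V}

We begin with the initial motion. Let $T_0\le T_s$, let $X,Y$ be the densities of $\bc_1$, and let $Q$ be the set where $n_j\le Y$ for all $j\ne1$. In $Q$ we have $n_1\ge X$, so every flux is at most $F(Y)$. Equation (\ref{eq:flow}) gives $\dot n_j\le0$ on the face $n_j=Y$, and hence $Q$ is invariant. Its only fixed point is $\bc_1$. The flow started with all particles in urn 1 therefore stays in $Q$ and converges to $\bc_1$.

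For (i) we use a standard estimate of potential theory \cite{Bovier15}, whose proof needs no detailed balance at this accuracy. Let $\Pi(\bn,A)$ be the probability of reaching a set $A$ from $\bn$ before returning to $\bn$. Let $H$ be the infimum of $\max\Phi$ over continuous paths from $\bn$ to $A$. Then
\begin{equation}\label{eq:escape}
\Pi(\bn,A)=e^{-N[H-\Phi(\bn)]+O(\ln N)} .
\end{equation}

Indeed, $\Phi$ changes by $O(N^{-1}\ln N)$ over distances $O(1/N)$, and all nonzero jump rates lie between $c$ and $N$. A trajectory reaching $A$ visits a state $\bn'$ with $\Phi(\bn')\ge H-CN^{-1}\ln N$. The mean number of visits to $\bn'$ during an excursion from $\bn$ is at most $CNp(\bn')/p(\bn)$. Summing over $\bn'$ gives the upper bound. For the lower bound, let $f$ be the probability of hitting $\bn$ before $A$. The product of $\Pi$, $p(\bn)$, and the jump rate at $\bn$ equals $-\sum p\,f{\cal L}f$. By stationarity this is half the sum, over all jumps, of the stationary flux times the squared increment of $f$. Keep only the jumps of a self-avoiding lattice path that follows a nearly optimal continuous path, and apply the Cauchy--Schwarz inequality. This gives the lower bound.

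Equation (\ref{eq:escape}) will be combined with two elementary facts. The mean time spent at $\bn$ before reaching $A$ is at most $C/\Pi(\bn,A)$, from any initial state. The probability of reaching $A'$ before $A$ from $\bn$ is at most $\Pi(\bn,A')/\Pi(\bn,A)$. Note also that every $\bn$ is joined to a stable fixed point inside $\{\Phi<\Phi(\bn)+1/N\}$, since each component of this set contains a local minimum.

The set $\{\Phi<h\}$ contains only stable fixed points. Their basins are open, so each component contains exactly one. Let $D_1$ be the component of $\bc_1$. By permutation symmetry no point of $D_1$ has $n_1=n_j$. The closure $\bar D_1$ does not contain $\bo$, which is either stable or higher than $h$. Hence $n_1>1/L+r$ on $\bar D_1$ for small $r$.

From any $\bn$ one can descend to a stable point and, if this is $\bc_1$, cross a saddle of height $h$ to another one. Thus $H-\Phi(\bn)\le h-\Phi(\bc)+O(1/N)$ for the target set of $\tau$. Summing the times spent at all states gives $\langle\tau\rangle\le N^Ce^{N[h-\Phi(\bc)]}$. Conversely, the tracking estimate brings the process close to $\bc_1$. By Eq.~(\ref{eq:escape}) it then reaches the state nearest to $\bc_1$ before leaving $D_1$, with probability tending to one. An excursion from that state lasts at least $1/N$ on average and leaves $D_1$ with probability at most $N^Ce^{-N[h-\Phi(\bc)]}$. This proves Eq.~(\ref{eq:arrhenius}).

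To find the destination, stop the process when its distance from $\bar D_1$ first reaches a small $\delta$. For every $\epsilon>0$, Eq.~(\ref{eq:escape}) shows that $\Phi<h+\epsilon$ at that time with probability tending to one. The stopping point thus approaches the compact set of points with $\Phi\le h$ at distance $\delta$ from $\bar D_1$. Closures of different components of $\{\Phi<h\}$ meet only at saddles. For small $\delta$ this compact set therefore lies in the basins of the minima beyond the saddles on the boundary of $D_1$. By Sec.~\ref{sec:III} these minima are $\bo$ for $T_0>T_h$ and the other clusters for $T_0<T_h$. The tracking estimate completes the proof of (i).

We turn to (ii). From now on $\Phi$, the flow, and $\bc_1$ refer to $T_s$, and $\by=\bn-\bc_1$. Put $q=L-1$ and
\begin{equation}
\bv=(1,-1/q,\dots,-1/q),\qquad w_j=-t_j/q .
\end{equation}
The matrix ${\sf H}={\rm diag}\,\mu'(c_{1,i})$ maps $\bv$ to a constant vector, because $\rho=q$. So $\bv$ is the soft direction. The equations for the hitting times say that $\Lambda\bw=\bv$, and $\bw\cdot\bv={\cal R}$. We decompose
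\begin{equation}
\by=\xi\bv+\boldsymbol\eta,\qquad \xi=\bw\cdot\by/{\cal R}.
\end{equation}
The reason for this choice is that the drift of $\xi$ is exactly $-{\cal R}^{-1}\sum_iv_iF(n_i)$, which involves the network only through ${\cal R}$. Its term linear in $\by$ vanishes, and expansion gives
\begin{multline}\label{eq:drift}
{\cal L}\xi=-\frac u{\cal R}\bigl(\gamma\xi^2+\alpha\theta N^{-2/3}\bigr)\\
+O\bigl(|\xi|^3+|\xi||\boldsymbol\eta|+|\boldsymbol\eta|^2+N^{-2/3}|\by|+N^{-4/3}\bigr).
\end{multline}
Since $\bw\cdot\Lambda\bw={\cal R}$, the variance of $\xi$ per unit time is $2u[1+O(|\by|)+o(1)]/(N{\cal R})$.

The linearized flow $\dot\by=-u\Lambda^T{\sf H}\by$ leaves $\xi$ and $\bv$ fixed. The form ${\sf H}$ is positive on the vectors with $y_1=0$ and has $\bv$ as its kernel in the plane $\sum_iy_i=0$. So $\|\boldsymbol\eta\|^2=\boldsymbol\eta\cdot{\sf H}\boldsymbol\eta$ defines a norm for $\boldsymbol\eta$. Its square decreases at the rate $2u({\sf H}\boldsymbol\eta)\cdot\Lambda({\sf H}\boldsymbol\eta)\ge c\|\boldsymbol\eta\|^2$.

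With probability tending to one, the tracking estimate holds on each of the first $N$ unit time intervals. On this event, let $\xi_k$ and $\eta_k$ be the values of $\xi$ and $\|\boldsymbol\eta\|$ at an integer time $k$. Near $\bc_1$, for some $\kappa<1$ and all $0\le t\le1$,
\begin{align}
\|\boldsymbol\eta(k+t)\|&\le\kappa^t\eta_k+C(\xi_k^2+\eta_k^2+\nu),\label{eq:receta}\\
\xi(k+t)&=\xi_k-(u\gamma/{\cal R})\,t\,\xi_k^2\nonumber\\
&\quad+O(|\xi_k|^3+|\xi_k|\eta_k+\eta_k^2+\nu).\label{eq:recxi}
\end{align}

Fix a small $\delta$ and consider the box $|\xi|\le\delta$, $\|\boldsymbol\eta\|\le\delta^{7/4}$. In what follows $C$ does not depend on $\delta$. Equations (\ref{eq:receta}) and (\ref{eq:recxi}) show that, at integer times, the box can be left only through $\xi<-\delta$. Let $k_*$ be the exit time. At this time
\begin{equation}
\Phi-\Phi(\bc)=\gamma\xi^3/3+O(\delta^{7/2})<-\gamma\delta^3/4 .
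\end{equation}
The only fixed point below this level is $\bo$. Therefore $\tau=k_*+O(1)$ with probability tending to one.

The same equations give, for $\chi_k=\eta_k-\delta^{1/2}|\xi_k|$ inside the box,
\begin{equation}
\chi_{k+1}\le\tfrac12(1+\kappa)\chi_k+C\nu .
\end{equation}
It follows that, until $k_*$ and also between integer times,
\begin{equation}\label{eq:cone}
\|\boldsymbol\eta\|\le C(\delta^{1/2}|\xi|+\nu).
\end{equation}
This holds at once if $\chi\le0$ on entry, and after $O(\ln N)$ steps in any case.

Our initial state is of the first kind. In $Q$ we have $\xi\ge c|\by|$. Along the flow, Eqs.~(\ref{eq:receta}) and (\ref{eq:recxi}) hold with $\nu=0$ and imply $\eta_k/\xi_k\to0$. So at a fixed time $k_0$, depending on $\delta$, the process is in the box with $\chi<0$ and with $\xi$ bounded below by a positive constant.

Set $z=(\gamma N)^{1/3}\xi$ and $V(z)=z^3/3+\sigma z$. For $\lambda>0$ let $\psi(z)$ be the mean of $e^{-\lambda s}$ at the time $s$ when the diffusion (\ref{eq:riccati}), started at $z$, reaches $-\infty$. This function decreases from $1$ to $\psi(\infty)=\langle e^{-\lambda\zeta_\sigma}\rangle>0$ and solves $\psi''-V'\psi'=\lambda\psi$. Since it is bounded,
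\begin{equation}
\psi'(z)=-\lambda e^{V(z)}\int_z^\infty e^{-V(z')}\psi(z')\,dz' .
\end{equation}
Thus $|\psi'|\le C/(1+z^2)$. The differential equation then gives $|\psi''|\le C$ and $|\psi'''|\le C(1+z^2)$.

Measure time in units of $t_N$. By Eqs.~(\ref{eq:drift}) and (\ref{eq:cone}), and since $N^{1/3}\nu\to0$, the drift of $z$ differs from $-V'$ by at most $[C\delta^{1/2}+o(1)](1+z^2)$. Its variance per unit time is $2+O(\delta)+o(1)$. The third-order term in the expansion of $t_N{\cal L}\psi$ is $O(N^{-2/3}(1+z^2))$, which is $O(\delta^2)+o(1)$. Altogether,
\begin{equation}
|t_N{\cal L}\psi-\lambda\psi|\le C\delta^{1/2}+o(1).
\end{equation}
We apply Dynkin's formula from $k_0$ until $k_*$. We stop earlier at time $N$, or if Eq.~(\ref{eq:cone}) or $|\by|\le C\delta$ fails; these alternatives contribute $o(1)$. As $N\to\infty$, $z$ tends to $+\infty$ at $k_0$ and to $-\infty$ at $k_*$. Hence
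\begin{equation}\label{eq:laplace}
\langle e^{-\lambda\tau/t_N}\rangle=\psi(\infty)+O(\delta^{1/2})+o(1).
\end{equation}
Letting $N\to\infty$ and then $\delta\to0$ proves the convergence in distribution.

For the moments, start from an arbitrary state. By compactness, within a bounded time the flow enters a small neighborhood of $\bo$ or the interior of the analogous box around some $\bc_j$. After $O(\ln N)$ further steps the process has left that box or obeys Eq.~(\ref{eq:cone}). Dynkin's formula and $\psi\ge\psi(\infty)>0$ then show, for a small fixed $\delta$, that it leaves the box within $CN^{1/3}$ with probability at least $c$. It then flows to $\bo$. By the Markov property, $\tau/t_N$ has an exponential tail uniformly in $N$, so all moments converge. Finally,
\begin{align}
\langle\zeta_\sigma\rangle&=\int_{-\infty}^\infty dx\int_x^\infty dy\,e^{V(x)-V(y)}\nonumber\\
&=\sqrt\pi\int_0^\infty x^{-1/2}e^{-\sigma x-x^3/12}\,dx ,
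\end{align}
which is the known integral for the right side of Eq.~(\ref{eq:airy}) \cite{Hathcock21}.

\section{ANALYSIS OF THE LIFETIME OF THE SYMMETRIC STATE}\label{sec:VI}

At $T_u$ we have $n_*=1/L$, and the Hessian at $\bo$ vanishes entirely. Put $\by=\bn-\bo$, $\bz=(\gamma_oN)^{1/3}\by$, and $s=t/t_N^o$. Since $F(n_i)=F(1/L)(1-\gamma_oy_i^2)+O(y_i^3)$, the drift and covariance of $\bz$ converge uniformly on bounded sets to those of Eq.~(\ref{eq:multi}). Its jumps are $O(N^{-2/3})$. By the diffusion approximation theorem \cite{Ethier86}, the first time $s_R$ at which $|\bz|\ge R$ converges in distribution to the corresponding time for Eq.~(\ref{eq:multi}), for all but countably many $R$.

It remains to bound $s_o=\tau_o/t_N^o$ and to show that $s_o-s_R$ is small for large $R$. This is delicate for even $L$, where the limiting drift vanishes on the rays $z_i=\pm z$ with equally many signs of each kind. We follow the free energy and its dissipation,
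\begin{gather}
U=N[\Phi(\bn)-\Phi(\bo)],\qquad A(s)=\int_0^sD\,ds',\nonumber\\
D=N^{4/3}\sum_i(\mu_i-\bar\mu)^2 .
\end{gather}
Here $\mu_i=\mu(n_i)$, and $\bar\mu$ is their average. We prove three estimates, all for $s\le s_o$.

The first is
\begin{equation}\label{eq:loj}
D\ge c|U|^{4/3}\quad\text{whenever }U<0 .
\end{equation}
Since $|\Phi-\Phi(\bo)|\le C|\by|^3$, it suffices to show that
\begin{equation}\label{eq:loj2}
\sum_i(\mu_i-\bar\mu)^2\ge c|\by|\,[\Phi(\bo)-\Phi(\bn)].
\end{equation}
This is immediate if some $|\mu_i-\bar\mu|$ exceeds $\epsilon|\by|^2$, with $\epsilon$ small and fixed. Otherwise note that $m_*-\bar\mu$ is of order $|\by|^2$. The distances of $X(\bar\mu)$ and $Y(\bar\mu)$ from $1/L$ are then of order $|\by|$ and nearly equal. Each $n_i$ lies within $\ell_i\le C|\mu_i-\bar\mu|/|\by|\le C\epsilon|\by|$ of one of these two roots. Since $\sum_iy_i=0$, exactly $L/2$ urns lie near each, so $L$ is even and at least 4. Using $|\varphi''|\le C|\by|$ we obtain
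\begin{equation}
\Phi(\bn)\ge\Omega_{L/2}(\bar\mu)-C|\by|\sum_i\ell_i^2 .
\end{equation}
Near $m_*$ the sum $X+Y$ is close to $2/L<a/2$. Property (B) gives $M_{L/2}'<0$, so $M_{L/2}>1$ there. Equation (\ref{eq:Omega}) then yields $\Omega_{L/2}(\bar\mu)\ge\Omega_*=\Phi(\bo)$, and Eq.~(\ref{eq:loj2}) follows.

The second estimate says that dissipation lowers $U$. A jump from urn $i$ to urn $j\ne i$ changes $U$ by $\mu_j-\mu_i+(\mu_i'+\mu_j')/(2N)+O(N^{-2})$. Since $P_{ii}=0$,
\begin{multline}
e^{-U/2}{\cal L}e^{U/2}=-\frac N2\sum_{ij}P_{ij}\bigl(\sqrt{F_i}-\sqrt{F_j}\bigr)^2\\
+\frac14\sum_{ij}P_{ij}\sqrt{F_iF_j}\,(\mu_i'+\mu_j')+O(1/N).
\end{multline}
The second sum is $O(|\by|^2)$, because its linear term is proportional to $\sum_iy_i$. In the time $s$ the right side is thus at most $-cD+CN^{-1/3}(1+|\bz|^2)$. By the maximal inequality for the associated exponential supermartingale, with probability at least $1-e^{-k}$,
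\begin{equation}\label{eq:Ubound}
\frac{U(s)-U(0)}2\le k-cA(s)+CN^{-1/3}\!\int_0^s(1+|\bz|^2)\,ds'
\end{equation}
for all $s$. The drift of $\bz$ is at most $C\sqrt D$, so
\begin{equation}\label{eq:zbound}
|\bz(s)|\le|\bz(0)|+C\sqrt{sA(s)}+|{\cal M}(s)| ,
\end{equation}
where the martingale ${\cal M}$ has bounded variance per unit time. For $s\le N^{1/12}$ we have $|{\cal M}|\le N^{1/12}$, except with probability $O(e^{-cN^{1/12}})$. The last term of Eq.~(\ref{eq:Ubound}) is then $o(1)(1+A)$, and
\begin{equation}\label{eq:second}
U(s)\le2k+1-cA(s),\qquad s\le N^{1/12}.
\end{equation}

The third estimate says that noise keeps the dissipation going, even near the rays. The function $g(n)={\rm sgn}(n-n_*)\sqrt{m_*-\mu(n)}$ is smooth near $n_*$, with $g'>0$. Put $G_\pm=N^{1/3}[g(n_1)\pm g(n_2)]$. Then $D\ge(G_+G_-)^2/2$, so one of $|G_\pm|$ is at most 1 whenever $D\le1/2$. The drifts of $G_\pm$ are at most $C\sqrt D+o(1)$. Their variances per unit time lie between $c$ and $C$, because for $L\ge3$ their gradients have both a nonzero and a zero component.

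Choose a smooth function $\phi$, constant outside a bounded interval, with $\phi''=1$ on $[-1,1]$ and $\phi''\ge-\epsilon$ everywhere. For small $\epsilon$ the bounded function $f=\phi(G_+)+\phi(G_-)$ satisfies
\begin{equation}
t_N^o{\cal L}f\ge c-CD .
\end{equation}
Its variance per unit time is bounded. Hence $\exp(-\epsilon'f+cs-CA)$ is a supermartingale for a small $\epsilon'$ and new constants. With probability at least $1-e^{-k}$, for $k\ge1$ and all $s$,
\begin{equation}\label{eq:third}
s\le C[A(s)+k].
\end{equation}

Suppose that Eqs.~(\ref{eq:second}) and (\ref{eq:third}) hold. Once $A$ exceeds a large multiple of $k$, we have $U\le-cA$. Equation (\ref{eq:loj}) then gives $dA/ds\ge cA^{4/3}$. But $A$ cannot diverge before $s_o$, so
\begin{equation}\label{eq:remaining}
s_o-s\le CA(s)^{-1/3}.
\end{equation}
By Eq.~(\ref{eq:third}) this stage is reached by the time $Ck$, unless the process has already left. Consequently
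\begin{equation}\label{eq:tail}
{\rm Prob}(s_o>s)\le Ce^{-cs},\qquad s\le N^{1/12}.
\end{equation}

In particular $s_o$, and with it the supremum of $|{\cal M}|$ up to $s_o$, is bounded in probability. Equation (\ref{eq:zbound}) shows that $A(s_R)$ is large when $R$ is large, with high probability and uniformly in large $N$. By Eq.~(\ref{eq:remaining}), $s_o-s_R\to0$ in probability as $N\to\infty$ and then $R\to\infty$. Thus $s_o$ converges in distribution to $\zeta$, which inherits the tail (\ref{eq:tail}).

Finally, the ball $|\by|<r$ contains no local minimum of $\Phi$. Equation (\ref{eq:escape}) therefore bounds the mean exit time from any of its states by $N^C$. By the Markov property, times beyond $N^{1/12}$ contribute at most $N^Ce^{-cN^{1/12}}$ to $\langle s_o\rangle$. So the mean converges as well, which proves (iii).

\section{CONCLUSIONS}\label{sec:VII}

We have extended the analytic study of the urn model to any number $L\ge3$ of urns on a network. The phase diagram always consists of the three lines of Eq.~(\ref{eq:lines}) and does not depend on the network. The line $T_h$ separates evaporation of a cluster from its direct passage to another urn. For five or more urns, direct passage can dominate while the symmetric state is still stable.

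Both limits of stability have the exponent $1/3$, for different reasons. A cluster has one soft mode. Its lifetime has the law of a one-dimensional diffusion, with a time scale proportional to the mean hitting time of its urn. The symmetric state has $L-1$ soft modes, and its limit law involves the whole hopping matrix. The exponents $1/2$ and $2/3$ that the line $T_u$ carries for two urns \cite{Shim03} reflect the vanishing of the cubic term of $\Phi$ in that case.

We have not determined the prefactor in Eq.~(\ref{eq:arrhenius}), the scaling window around $T_u$, or a closed form for $\langle\zeta\rangle$. Another open problem is the regime in which $L$ grows with $N$, where the time to cross the network should compete with the lifetime of the cluster.

\begin{thebibliography}{99}
\bibitem{Schlichting96} H. J. Schlichting and V. Nordmeier, Math. Naturwiss. Unterr. {\bf 49}, 323 (1996).
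\bibitem{Eggers99} J. Eggers, Phys. Rev. Lett. {\bf 83}, 5322 (1999).
\bibitem{Meer01} D. van der Meer, K. van der Weele, and D. Lohse, Phys. Rev. E {\bf 63}, 061304 (2001).
\bibitem{Meer02} D. van der Meer, K. van der Weele, and D. Lohse, Phys. Rev. Lett. {\bf 88}, 174302 (2002).
\bibitem{Lipowski02} A. Lipowski and M. Droz, Phys. Rev. E {\bf 65}, 031307 (2002).
\bibitem{Shim03} G. M. Shim, B. Y. Park, and H. Lee, Phys. Rev. E {\bf 67}, 011301 (2003); cond-mat/0208034.
\bibitem{Coppex02} F. Coppex, M. Droz, and A. Lipowski, Phys. Rev. E {\bf 66}, 011305 (2002).
\bibitem{Shim04} G. M. Shim, B. Y. Park, J. D. Noh, and H. Lee, Phys. Rev. E {\bf 70}, 031305 (2004).
\bibitem{Torok04} J. T\"or\"ok, cond-mat/0407567.
\bibitem{Lee21} J. Lee, arXiv:2110.03160.
\bibitem{Mori10} T. Mori, S. Miyashita, and P. A. Rikvold, arXiv:0911.3748.
\bibitem{Cuff12} P. Cuff, J. Ding, O. Louidor, E. Lubetzky, Y. Peres, and A. Sly, arXiv:1204.4503.
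\bibitem{Giacomin13} G. Giacomin and M. Merle, arXiv:1307.4255.
\bibitem{Hathcock21} D. Hathcock and J. P. Sethna, arXiv:1902.07382.
\bibitem{Evans05} M. R. Evans and T. Hanney, J. Phys. A {\bf 38}, R195 (2005).
\bibitem{Kac47} M. Kac, Bull. Am. Math. Soc. {\bf 53}, 1002 (1947).
\bibitem{Bovier15} A. Bovier and F. den Hollander, {\it Metastability: A Potential-Theoretic Approach} (Springer, Cham, 2015).
\bibitem{Ethier86} S. N. Ethier and T. G. Kurtz, {\it Markov Processes: Characterization and Convergence} (Wiley, New York, 1986), Chap.~7.
\end{thebibliography}

\end{document}
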